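\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\T{\mathbb T}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\begin{document}
\title{Steady Euler flows on flat 3-tori with prescribed Euler class and Hopf invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
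A nowhere vanishing eigenfield of the curl operator is a steady Euler flow, and the planes orthogonal to it form a contact structure. Peralta-Salas and Slobodeanu asked which homotopy classes of plane fields arise in this way on a given Riemannian manifold. We answer this question, up to diffeomorphism, for the standard flat 3-torus. A class is then described by the divisibility $2d$ of its Euler class and by a Hopf invariant $h\in\Z/2d\Z$. We prove that it contains an eigenfield if and only if $h$ is even. The obstruction depends on the lattice: on the body-centered cubic torus every class contains an eigenfield. As a consequence, every contact structure on $\T^3$ with non-zero Euler class is defined by a curl eigenfield of a flat metric. Our fields are sums of at most ten plane waves. They are obtained by unfolding an eigenfield with a degenerate line of zeros, and by reading the Hopf invariant on a braid that appears after rescaling.
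\end{abstract}

\tableofcontents

\section{Introduction and statements of the main results}

An ideal incompressible fluid with periodic boundary conditions is in equilibrium when its velocity $X$ and its Bernoulli function $B$ satisfy
\[
X\times\curl X=\nabla B,\qquad \operatorname{div}X=0
\]
on a flat torus $\R^3/\Gamma$. Arnold \cite{Ar65} showed that a non-constant analytic $B$ forces a very simple geometry on the stream lines. This drew attention to the following solutions, for which $B$ is constant.

\begin{definition}
A \emph{Beltrami field} is a vector field $X$ such that $\curl X=\lambda X$ for a constant $\lambda\neq0$. It is \emph{non-singular} if it vanishes nowhere.
\end{definition}

The 1-form $\alpha$ dual to a Beltrami field satisfies $\alpha\wedge d\alpha=\lambda|X|^2\,\mathrm{vol}$. Hence, if $X$ is non-singular, the plane field $X^\perp$ is a contact structure, which is positive when $\lambda>0$. Conversely, every contact structure comes from a Beltrami field for \emph{some} Riemannian metric \cite{EG}. In hydrodynamics the metric is given, and the eigenspaces of $\curl$ are finite dimensional. Following a question of Komendarczyk, Peralta-Salas and Slobodeanu \cite[\S1]{PS} posed the resulting problem:
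\begin{center}\it
On a fixed Riemannian 3-manifold, which contact structures, and which homotopy classes of plane fields, are defined by non-singular Beltrami fields?
\end{center}
We study it on the \emph{cubic} torus $\T_c$, which is the usual periodic box of fluid mechanics, and on its quotient $\T_b$, the \emph{body-centered} torus:
\[
\T_c=\R^3/\Gamma_c,\quad \Gamma_c=2\pi\Z^3,\qquad \T_b=\R^3/\Gamma_b,\quad\Gamma_b=\Gamma_c+\Z\tau,\qquad \tau=(\pi,\pi,\pi).
\]

Let us describe the invariants involved; details are in \S\ref{sec:elements}. Let $Z$ be a non-singular vector field on $\R^3/\Gamma$. The preimage of a regular value of $Z/|Z|$ is an oriented framed link. We denote its homology class by $\ell(Z)\in\Gamma$, so that the Euler class of $Z^\perp$ is dual to $2\ell(Z)$. Let $d(Z)\ge0$ be the divisibility of $\ell(Z)$, with $d=0$ when $\ell=0$. The framing provides a \emph{Hopf invariant}
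\[
h(Z)\in\Z/2d(Z)\Z .
\]
It is normalized to vanish on the fields which are invariant along a rational direction. When $d=0$, it is the linking number of two preimages. The pair $(d,h)$ classifies the cooriented plane fields on $\T^3$ up to homotopy and orientation preserving diffeomorphisms, and all its values occur. Since $2d$ is even, the parity of $h$ is well defined.

Our first result is an obstruction, which rules out half of the classes.

\begin{theo}\label{A}
The Hopf invariant of a non-singular Beltrami field on $\T_c$ is even.
\end{theo}

The second result says that this is the only restriction on $(d,h)$, and that it disappears for another flat metric.

\begin{theo}\label{B}
Let $d\geq0$ and $h\in\Z/2d\Z$.
\begin{enumerate}
\item The torus $\T_b$ carries a non-singular Beltrami field with invariants $(d,h)$.
\item The torus $\T_c$ carries such a field if and only if $h$ is even.
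\end{enumerate}
The field can be chosen to be a sum of at most ten real plane waves, with $|\lambda|$ arbitrarily large. It can be chosen with $\lambda>0$, except possibly when $d=0$ and $h>0$.
\end{theo}

The main difficulty is that non-singular Beltrami fields are scarce. A zero of a vector field in dimension three is typically stable, and it cannot be removed by a local modification within an eigenspace. The usual way to avoid zeros is to impose a translation symmetry, but this forces $h=0$. We have to break the symmetry enough to change the homotopy class, without creating a single zero.

Theorem \ref{B} has the following counterpart for contact structures.

\begin{theo}\label{C}
Let $\xi$ be a positive cooriented contact structure on $\T^3$ with invariants $(d,h)$. Assume that $d\neq0$, or that $d=0$ and $h\le0$. Then $\xi$ is contactomorphic to $X^\perp$ for a non-singular Beltrami field $X$ on $\T_b$. The same holds on $\T_c$ if and only if $h$ is even.
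\end{theo}

In particular, every contact structure on $\T^3$ with non-zero Euler class has a flat metric which is weakly compatible with it in the sense of \cite{EKM}, with a constant proportionality factor.

\section{Contributions to the state of the art on the contact topology of steady Euler flows}

The link between Beltrami fields and contact topology was developed by Etnyre and Ghrist \cite{EG}. Ghrist and Komendarczyk \cite{GK} used circle invariant eigenfields to obtain overtwisted energy minimizers, for metrics designed for this purpose. For the canonical metrics, the closest work is that of Peralta-Salas and Slobodeanu \cite{PS}, who proved the following.
\begin{enumerate}
\item On $\T_c$, every tight contact structure is defined by a Beltrami field, up to contactomorphism. These fields have $(d,h)=(0,0)$.
\item Infinitely many eigenvalues of $\T_c$ have a non-singular eigenfield defining an overtwisted structure. These fields are circle invariant, so $h=0$, and their Euler class is not prescribed.
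\item On the round sphere, non-singular eigenfields have even eigenvalue, and the overtwisted structures with Hopf invariants $0$ and $-1$ occur.
\end{enumerate}
The inverse localization theorem of \cite{EPT} gives Beltrami fields on $\T_c$ with a prescribed behavior in a small ball. It does not control the zeros elsewhere, and so it does not determine a homotopy class. To our knowledge, no non-singular Beltrami field with $h\ne0$ was known on a flat torus, and no restriction on $h$ either.

We use three earlier ideas. The first is the construction of circle invariant Beltrami fields from eigenfunctions of a surface \cite{GK,PS}. The second is to resolve the crossings of a nodal set by choosing the signs of a second eigenfunction, which goes back to Stern and Lewy \cite{Le}. The third is the use of a symmetry forced by the eigenvalue, as in item 3 above. Let us also mention that Huang \cite{Hu} computed the change of Hopf invariant produced by a triangle of bypasses. The model of \S\ref{sec:braid} may be viewed as an analytic counterpart of this operation, although our proof does not rely on this analogy.

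Two questions are left open. First, Theorem \ref{C} falls short of a complete classification of the contact structures. When $d=0$ and $h>0$, the fields of Theorem \ref{B} have $\lambda<0$, and so they define negative structures.

\begin{problem}
Is there a non-singular Beltrami field on a flat torus with $\lambda>0$, $d=0$ and $h>0$?
\end{problem}

Secondly, our classification is up to diffeomorphism, so we prescribe the divisibility of $\ell$ but not its direction. We will see that $\ell\in2\Gamma_b$ for every non-singular Beltrami field on $\T_c$.

\begin{problem}
Is every pair $(\ell,h)$, with $\ell\in2\Gamma_b$ and $h$ even, realized on $\T_c$?
\end{problem}

\section{Structure of the proof}

Theorem \ref{A} is proved in \S\ref{sec:A}. Here we set up the construction, and we reduce Theorems \ref{B} and \ref{C} to two propositions on $\T_b$.

\subsection{Beltrami fields around an axis}

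The characters of $\T_b$ are the functions $e^{ik\cdot x}$ such that $k\in\Z^3$ has an even coordinate sum. We call these $k$ the \emph{frequencies}. The \emph{axis} is the closed geodesic $\R\tau/\Z\tau$, of length $\pi\sqrt3$. The quotient $\Sigma=\T_b/\R\tau$ is a flat 2-torus, whose frequencies are the $k\in\Z^3$ with zero coordinate sum.

We use positively oriented orthonormal coordinates $(\zeta,z)\in\C\times\R$, with the $z$-axis directed by $\tau$. A vector field is written $X=(F,w)$, where $F$ is complex valued and $w$ is real valued. The equation $\curl X=\lambda X$ reads
\begin{equation}\label{eq:curl}
2\,\partial_{\bar\zeta}w=\partial_zF+i\lambda F,\qquad \Im(2\,\partial_\zeta F)=\lambda w .
\end{equation}
Hence a real function $\psi$ on $\Sigma$ with $\Delta\psi=-\lambda^2\psi$ defines a Beltrami field
\begin{equation}\label{eq:lift}
X_\psi=\Big(\frac{2}{i\lambda}\,\partial_{\bar\zeta}\psi,\ \psi\Big),
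\end{equation}
which does not depend on $z$. Its horizontal part is $\nabla\psi/\lambda$ turned by a right angle. So $X_\psi$ vanishes exactly above the \emph{singular points} of $\psi$, where $\psi=0$ and $\nabla\psi=0$.

\subsection{Structure of the proof of Theorem \ref{B}: braiding a degenerate line of zeros}

The core of the paper is the following statement.

\begin{proposition}\label{prop:main}
For all integers $m\ge1$ and $d\geq0$, there are non-singular Beltrami fields $X$ on $\T_b$, with $\lambda>0$ arbitrarily large, such that $\ell(X)=d\tau$ and $h(X)=-m \bmod 2d$. They are sums of at most ten real plane waves.
\end{proposition}

Its proof has four steps.

\subsubsection{Step 1: Choosing the eigenvalue}
We need a sphere of frequencies which meets three prescribed planes orthogonal to the axis. For integers $m,t\geq1$, put
\begin{equation}\label{eq:freq}
\begin{gathered}
a_0=(m,t,-m-t),\qquad a_1=(-m-t,m,t),\qquad a_2=(t,-m-t,m),\\
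b=(t,m,-m-t),\qquad n=m^2+mt+t^2,\qquad \lambda=\sqrt{2n},\qquad\kappa=2m/\sqrt3 .
\end{gathered}
\end{equation}
The vectors $a_0,a_1,a_2,b$ are frequencies of $\Sigma$ of length $\lambda$, and $a_0+a_1+a_2=0$. Let
\[
P=\{p\in\Sigma:\ a_0\cdot p\in2\pi\Z\ \text{ and }\ a_1\cdot p\in2\pi\Z\}.
\]

\begin{lemma}\label{lem:arith}
For every $m\ge1$, there are arbitrarily large $t$ such that:
\begin{enumerate}
\item[(i)] $n$ is odd, and $p\mapsto e^{ib\cdot p}$ is a bijection from $P$ onto the $n$-th roots of unity;
\item[(ii)] $b$ is not parallel to any $a_j$;
\item[(iii)] $\T_b$ has two frequencies of length $\lambda$, not parallel to the axis, whose $z$-components are $\kappa$ and $2\kappa$. In particular $\lambda>2\kappa$.
\end{enumerate}
\end{lemma}

This is proved in Appendix \ref{app:arith}. We fix such a $t$, with $n>d$.

\subsubsection{Step 2: An invariant field which vanishes only on the axis}
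Let $G$ be a vector field on $\Sigma$ and let $O$ be an open set in which the zeros of $G$ form a compact set. We write $\ind(G;O)$ for the total index of these zeros. It is unchanged by small perturbations of $G$. The next statement, proved in \S\ref{sec:base}, will fix the Euler class.

\begin{proposition}\label{prop:base}
There is a real function $\psi$ on $\Sigma$, with frequencies among $\pm a_0,\pm a_1,\pm a_2,\pm b$, such that:
\begin{enumerate}
\item[(i)] the origin is the only singular point of $\psi$;
\item[(ii)] $\psi$ vanishes to order exactly three at the origin;
\item[(iii)] $\ind(\nabla\psi;\{\psi>0\})=d+1$.
\end{enumerate}
\end{proposition}

\subsubsection{Step 3: Prescribing a perturbation along the axis}
We will unfold the zeros of $X_\psi$ with a field provided by the next lemma, proved in \S\ref{sec:axis}.

\begin{lemma}\label{lem:axis}
For all $c_1,c_2\in\C$, there is a Beltrami field $W$ on $\T_b$ with eigenvalue $\lambda$, made of at most six real plane waves, such that
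\[
W(0,z)=\big(c_1e^{i\kappa z}+c_2e^{-2i\kappa z},\ 0\big)\qquad\text{for every } z .
\]
\end{lemma}

\subsubsection{Step 4: Rescaling and computing the Hopf invariant}
In \S\ref{sec:braid} we study $X_\psi+\delta^2W$ at distance $O(\delta)$ from the axis. The zeros of its horizontal part form a braid with two strands and $m$ full twists. For a suitable choice of $c_1$ and $c_2$, the vertical component is positive on one strand and negative on the other. The field is then non-singular, and the twists change its Hopf invariant by $-m$. This gives Proposition \ref{prop:main}.

\subsection{Deduction of Theorems \ref{B} and \ref{C}}

The trivial class is handled by a simpler field, constructed in Appendix \ref{app:ot}.

\begin{proposition}\label{prop:trivial}
There are non-singular Beltrami fields $X$ on $\T_b$, with $\lambda>0$ arbitrarily large, such that $(d,h)=(0,0)$ and $X^\perp$ is overtwisted. They are sums of four real plane waves.
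\end{proposition}

\begin{proof}[Proof of Theorem \ref{B}]
The vector $\tau$ is primitive in $\Gamma_b$. If $d>0$, every $h$ equals $-m$ modulo $2d$ for some $m\geq1$. So Propositions \ref{prop:main} and \ref{prop:trivial} realize on $\T_b$, with $\lambda>0$, all the pairs except those with $d=0$ and $h>0$. The field $x\mapsto X(-x)$ has eigenvalue $-\lambda$ and, by Lemma \ref{lem:natural}, Hopf invariant $-h(X)$. This gives the remaining pairs.

Now let $h=2j$ be even. Take a field on $\T_b$ with $\ell=d\tau$ and Hopf invariant $j$. By Lemma \ref{lem:natural}, its lift to $\T_c$ has $\ell=d\cdot2\tau$ and Hopf invariant $2j$. As $2\tau$ is primitive in $\Gamma_c$, the lift has invariants $(d,h)$. Odd values of $h$ are excluded by Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The condition on $\T_c$ is necessary by Theorem \ref{A}. For the existence statements we use the results recalled in \S\ref{sec:contact}.

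Assume first that $\xi$ is tight, hence contactomorphic to some $\xi_j$. This case is in \cite{PS} for $\T_c$, and the argument works on any flat torus. Let $k$ be a primitive frequency, let $(e_1,e_2,k/|k|)$ be a positive orthonormal basis, and put $s=k\cdot x$. The field $\cos(js)e_1-\sin(js)e_2$ is Beltrami. Its dual form is $\cos(js)\beta_1-\sin(js)\beta_2$, where $\beta_1,\beta_2$ are constant forms with $\beta_1\wedge\beta_2\wedge ds>0$. Such pairs form a connected set, and each of them gives a contact form. By Gray's stability theorem, the field defines $\xi_j$ up to contactomorphism.

Assume now that $\xi$ is overtwisted. If $(d,h)\neq(0,0)$, Theorem \ref{B} gives a field $X$ with these invariants and $\lambda>0$. The structure $X^\perp$ is overtwisted, because tight structures have invariants $(0,0)$. If $(d,h)=(0,0)$, we take the field of Proposition \ref{prop:trivial} or its lift to $\T_c$, which is also overtwisted. In both cases, an orientation preserving diffeomorphism makes $\xi$ homotopic to $X^\perp$. Eliashberg's theorem concludes the proof.
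\end{proof}

\section{Elements of the topology of plane fields on the torus}\label{sec:elements}

\subsection{Pontryagin's invariants}

Let $M=\R^3/\Gamma$, with the orientation of $\R^3$. Homotopies of vector fields are always through non-singular fields. To a non-singular field $Z$ and a regular value of $Z/|Z|$, we associate the preimage of this value. This \emph{Pontryagin link} is oriented, and it is framed by pulling back a tangent basis of the sphere. Its framed cobordism class determines the homotopy class of $Z$.

Adding a small unknot with framing $+1$ defines an action of $\Z$ on the homotopy classes, which we call \emph{twisting}. It is equivalent to add one right-handed twist to the framing of any component.

\begin{theorem}[Pontryagin \cite{Po}, see also \cite{CRS,DGK}]
Twisting is transitive on the set of homotopy classes with a given $\ell\in H_1(M;\Z)=\Gamma$. Its stabilizer is $2d\Z$, where $d$ is the divisibility of $\ell$.
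\end{theorem}

Let us choose an origin in each of these sets. We call $Z$ \emph{columnar} if it is invariant by the translations in $\R v$, for some primitive $v\in\Gamma$. Then $Z/|Z|$ factors through a map from the 2-torus $M/\R v$ to the sphere, and $\ell(Z)$ is $v$ times the degree of this map. Writing $Z=(F,w)$ with the $z$-axis directed by $v$, and counting the preimages of the upward vertical, we get
\begin{equation}\label{eq:degree}
\ell(Z)=\ind(F;\{w>0\})\,v .
\end{equation}
Maps from a 2-torus to the sphere are classified by their degree. So, for each $\ell$, exactly one homotopy class contains columnar fields.

\begin{definition}
The \emph{Hopf invariant} $h(Z)\in\Z/2d\Z$ is the number of twists which transform the columnar class with the same $\ell$ into the class of $Z$.
\end{definition}

When $\ell=0$, the columnar class is that of the constant fields. Then $h(Z)$ is the linking number of the preimages of two distinct regular values.

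\begin{lemma}\label{lem:natural}
Let $Z$ be a non-singular field on a flat torus.
\begin{enumerate}
\item[(i)] $\ell(-Z)=-\ell(Z)$ and $h(-Z)=h(Z)$.
\item[(ii)] If $A$ is a linear isomorphism of tori, then $\ell(Z\circ A^{-1})=\pm A\ell(Z)$ and $h(Z\circ A^{-1})=\pm h(Z)$, where $\pm$ is the sign of $\det A$.
\item[(iii)] If $Z$ is defined on $\T_b$ and $h(Z)$ is represented by $j\in\Z$, then its lift to $\T_c$ has class $2\ell(Z)$ and Hopf invariant $2j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three operations preserve columnar fields. The first one reverses the orientation of the Pontryagin link and keeps its framing curves. The second one sends an unknot with framing $+1$ to an unknot with framing $\pm1$. In the third one, the preimage of a cycle of class $\ell$ has class $2\ell$, and the preimage of a small framed unknot consists of two copies of it.
\end{proof}

The invariants of a cooriented plane field are those of its positive normal. A linear isomorphism $A$ with $\det A>0$ sends $Z^\perp$ to the planes orthogonal to $(A^{-1})^{T}Z\circ A^{-1}$, and this field is homotopic to $Z\circ A^{-1}$. Every diffeomorphism of $\T^3$ is isotopic to a linear one \cite{Wa}, and $SL_3(\Z)$ is transitive on primitive vectors. Hence $(d,h)$ is a complete invariant up to homotopy and orientation preserving diffeomorphisms.

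\subsection{Tight and overtwisted structures}\label{sec:contact}

We use three classical results.
\begin{enumerate}
\item On a closed 3-manifold, two positive overtwisted contact structures which are homotopic as cooriented plane fields are isotopic (Eliashberg \cite{El}).
\item Every positive tight contact structure on $\T^3$ is contactomorphic to $\xi_j=\ker(\cos(js)\,dx-\sin(js)\,dy)$ for some $j\ge1$, where $(x,y,s)$ are angular coordinates (Giroux \cite{Gi}, Kanda \cite{Ka}). These structures have $(d,h)=(0,0)$, since their normal is never parallel to $\partial_s$.
\item Let $S$ be an embedded torus transverse to a contact vector field $V$. If the curve of points of $S$ where $V$ belongs to the contact plane has a contractible component, then the structure is overtwisted (Giroux's criterion, see \cite[Theorem 3.5]{Ho}).
\end{enumerate}

\section{Proof of Theorem \ref{A}}\label{sec:A}

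Let $X$ be a non-singular Beltrami field on $\T_c$. As $\Delta X=-\lambda^2X$, its Fourier series involves only vectors $k\in\Z^3$ with $|k|^2=N:=\lambda^2$. For these vectors $k_1+k_2+k_3\equiv N\pmod 2$. Therefore
\[
X(x+\tau)=(-1)^NX(x).
\]
If $N$ is even, then $X$ is the lift of a field on $\T_b$. By Lemma \ref{lem:natural}, $\ell(X)\in2\Gamma_b$ and $h(X)$ is even.

Let $N$ be odd. The translation by $\tau$ is isotopic to the identity, so $X$ is homotopic to $-X$. Thus $\ell(X)=-\ell(X)$, that is, $\ell(X)=0$. Let $L$ be the preimage of a regular value $y$ of $X/|X|$. Then $-y$ is also a regular value, and its preimage is the link $L+\tau$, disjoint from $L$. So $h(X)$ is, up to sign, the linking number of $L$ and $L+\tau$.

Choose a Seifert surface $S$ for $L$. It projects to an immersed surface in $\T_b$ with embedded boundary. We put this immersion in general position, keeping its boundary fixed. Then $S$ is transverse to $S+\tau$ and to $L+\tau$. The set $C=S\cap(S+\tau)$ is a compact 1-manifold with boundary
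\[
\partial C=\big(S\cap(L+\tau)\big)\sqcup\big(L\cap(S+\tau)\big).
\]
The translation by $\tau$ is a free involution of $C$, and it exchanges the two parts of $\partial C$. Its quotient is a compact 1-manifold whose boundary is in bijection with $S\cap(L+\tau)$. This set has therefore an even number of points. This number is congruent to $h(X)$ modulo $2$. \qed

\section{Proof of Proposition \ref{prop:main}}

We keep the notation \eqref{eq:freq}, with $t$ given by Lemma \ref{lem:arith} and $n>d$.

\subsection{Resolving a triangular nodal set}\label{sec:base}

We start from the eigenfunction
\[
\psi_0(x)=\sum_{j=0}^2\sin(a_j\cdot x)=-4\prod_{j=0}^2\sin\Big(\frac{a_j\cdot x}{2}\Big).
\]
Its nodal set is made of the lines $a_j\cdot x\in2\pi\Z$, which cut $\Sigma$ into triangles. Its singular points are the $n$ vertices, which form the group $P$. The function $\psi_0$ is invariant by the translations in $P$, and for $p\in P$ we have
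\[
\psi_0(p+y)=Q(y)+O(|y|^5),\qquad Q(y)=-\tfrac12(a_0\cdot y)(a_1\cdot y)(a_2\cdot y).
\]
The cubic $Q$ is harmonic. In a complex coordinate, $\nabla Q$ is a non-zero multiple of $\bar y^2$. So we can fix small disjoint closed disks $D_p$, centered at the vertices, on which $|\nabla\psi_0(p+y)|\ge c|y|^2$ with $c>0$. The index of $\nabla\psi_0$ in $D_p$ is $-2$.

The map $x\mapsto-x$ preserves indices and exchanges $\{\psi_0>0\}$ with $\{\psi_0<0\}$. Since the total index on $\Sigma$ is zero, we obtain
\begin{equation}\label{eq:I}
\ind(\nabla\psi_0;\{\psi_0>0\})=n .
\end{equation}

\begin{lemma}\label{lem:vertex}
Let $\varphi$ be a smooth function and $p\in P$. For $\varepsilon>0$ small, the function $\psi=\psi_0+\varepsilon\varphi$ has the following properties.
\begin{enumerate}
\item[(a)] If $\varphi(p)\ne0$, then $\psi$ has the sign of $\varphi(p)$ at all its critical points in $D_p$.
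\item[(b)] If $\varphi(p)=0$ and $\nabla\varphi(p)$ is a non-zero multiple of $b$, then $\psi$ has exactly two critical points in $D_p$. They are non-degenerate saddles, and $\psi$ is positive at one and negative at the other.
\item[(c)] If the 2-jet of $\varphi$ at $p$ is zero, then $p$ is the only critical point of $\psi$ in $D_p$, and $\psi$ vanishes there to order exactly three.
\end{enumerate}
\end{lemma}
\begin{proof}
The critical points of $\psi$ in $D_p$ are at distance $O(\sqrt\varepsilon)$ from $p$. At these points $\psi=\varepsilon\varphi(p)+O(\varepsilon^{3/2})$, which gives (a). In case (c) we have $|\nabla\varphi(p+y)|=O(|y|^2)$, and the claim follows from the lower bound on $|\nabla\psi_0|$.

In case (b), put $g=\nabla\varphi(p)$. The functions $\varepsilon^{-3/2}\psi(p+\sqrt\varepsilon\,y)$ converge to $Q(y)+g\cdot y$, in the $C^2$ topology on compact sets. The equation $\nabla Q=-g$ has two solutions $\pm y_0$, and both are non-degenerate saddles of the limit. Euler's identity gives $3Q(y_0)=-g\cdot y_0$, so the critical values are $\mp2Q(y_0)$. If $Q(y_0)$ were zero, then $y_0$ would lie on a line $a_j\cdot y=0$, along which $\nabla Q$ is parallel to $a_j$. This contradicts Lemma \ref{lem:arith}(ii).
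\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
Let $\theta=\pi(n-d)/(2n)\in(0,\pi/2]$ and $f(x)=\cos(b\cdot x-\theta)$. There is a linear combination $f_0$ of the functions $\cos(a_j\cdot x)$ and $\sin(a_j\cdot x)$ which has the same 2-jet as $f$ at the origin. Indeed, the tensors $a_j\otimes a_j$ span the symmetric 2-tensors of the plane, so the cosines can match the Hessian. The sines can match the gradient. The values then agree, because both functions solve $\Delta u=-\lambda^2u$.

Put $\varphi=f-f_0$ and $\psi=\psi_0+\varepsilon\varphi$, with $\varepsilon>0$ small. At the origin we are in case (c) of Lemma \ref{lem:vertex}, which proves (ii).

By Lemma \ref{lem:arith}(i), the other vertices can be labeled $p_1,\dots,p_{n-1}$, with $b\cdot p_j\equiv2\pi j/n \pmod{2\pi}$. As $f_0$ is invariant by $P$,
\[
\varphi(p_j)=\cos\Big(\frac{2\pi j}n-\theta\Big)-\cos\theta=2\sin\Big(\frac{\pi j}n\Big)\sin\Big(\theta-\frac{\pi j}n\Big).
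\]
Hence $\sigma_j:=\sgn\varphi(p_j)$ is the sign of $\frac{n-d}2-j$, and $\sum_{j=1}^{n-1}\sigma_j=-d$. If $\sigma_j=0$, then $b\cdot p_j\equiv2\theta$, and so
\[
\nabla\varphi(p_j)=\nabla f(p_j)-\nabla f(0)=-2\sin\theta\; b\neq0 .
\]
Thus every $p_j$ is in case (a) or (b), and $\psi$ has no singular point in $D_{p_j}$. Outside the disks, $\psi_0$ has no singular point, so neither has $\psi$. This proves (i).

By \eqref{eq:I}, the critical points outside the disks contribute $n$ to $\ind(\nabla\psi;\{\psi>0\})$. The disk $D_0$ contributes nothing. The disk $D_{p_j}$ contributes $-2$, $-1$ or $0$, according to whether $\sigma_j$ is $1$, $0$ or $-1$. The total is
\[
n-\sum_{j=1}^{n-1}(1+\sigma_j)=d+1 .\qedhere
\]
\end{proof}

\subsection{Circular polarizations along the axis}\label{sec:axis}

\begin{proof}[Proof of Lemma \ref{lem:axis}]
Let $k$ be one of the frequencies of Lemma \ref{lem:arith}(iii), and let $k_z$ be its $z$-component. Choose $E\in\C^3\setminus\{0\}$ with $ik\times E=\lambda E$, so that $Ee^{ik\cdot x}$ is a complex Beltrami field. We have $E\cdot E=0$ for the bilinear product. The real and imaginary parts of $E$ span the plane $k^\perp$, which is not horizontal. Hence $E_z\ne0$.

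Let $R$ be the rotation of angle $2\pi/3$ around the axis. It permutes the cubic coordinates cyclically, so it preserves the set of frequencies. Its eigenvalues are $1$ and $\omega^{\pm1}$, where $\omega=e^{2\pi i/3}$. In our orthonormal coordinates, the corresponding eigenvectors are $(0,0,1)$ and $(1,\mp i,0)$. Write
\[
E=E_+\,(1,-i,0)+E_-\,(1,i,0)+E_z\,(0,0,1).
\]
Then $0=E\cdot E=4E_+E_-+E_z^2$, so $E_+$ and $E_-$ are non-zero. The complex Beltrami fields
\[
V_\pm(x)=\sum_{j=0}^2\omega^{\mp j}\,(R^jE)\,e^{i(R^jk)\cdot x}
\]
are equal to $3E_\pm(1,\mp i,0)e^{ik_zz}$ on the axis. Taking real parts of complex multiples of $V_\pm$, we obtain real Beltrami fields whose value on the axis is $(ce^{\pm ik_zz},0)$, for any $c\in\C$. We add the field with $k_z=\kappa$ and the sign $+$ to the field with $k_z=2\kappa$ and the sign $-$.
\end{proof}

\subsection{The rescaled model and its braid}\label{sec:braid}

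Let $\psi$ be given by Proposition \ref{prop:base}. The cubic part of $\psi$ at the origin is harmonic and non-zero. We rotate the coordinate $\zeta$ and multiply $\psi$ by a positive constant, so that this cubic part becomes $\Re(i\lambda\bar\zeta^3/3)$. By \eqref{eq:lift}, the field $X_\psi=(F_0,\psi)$ satisfies
\begin{equation}\label{eq:base}
F_0=\bar\zeta^2+O(|\zeta|^3),\qquad \psi=\Re\big(\tfrac{i\lambda}3\bar\zeta^3\big)+O(|\zeta|^4).
\end{equation}
Let $W=(F_1,w_1)$ be the field of Lemma \ref{lem:axis} whose value on the axis is $(q(z),0)$, where
\[
q(z)=\lambda e^{-2i\kappa z}+(\lambda-\kappa)e^{i\kappa z}.
\]
The first equation in \eqref{eq:curl} determines the horizontal gradient of $w_1$ on the axis. We get
\begin{equation}\label{eq:W}
F_1=q(z)+O(|\zeta|),\qquad w_1=\Re\big((q'+i\lambda q)\bar\zeta\big)+O(|\zeta|^2).
\end{equation}
For $\delta>0$, consider the Beltrami field
\[
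X_\delta=(F_\delta,w_\delta)=X_\psi+\delta^2W .
\]
It is a sum of at most ten real plane waves. Put $\zeta=\delta\bar\eta$. By \eqref{eq:base} and \eqref{eq:W}, as $\delta\to0$ the functions $\delta^{-2}F_\delta$ and $\delta^{-3}w_\delta$ converge, in the $C^1$ topology on compact sets of the variables $(\eta,z)$, to
\begin{equation}\label{eq:model}
F_*=\eta^2+q(z),\qquad w_*=\Re\Big(\frac{i\lambda}3\eta^3+(q'+i\lambda q)\eta\Big).
\end{equation}

The first term of $q$ dominates the second one, and $\kappa$ times the length of the axis is $2\pi m$. So $q$ does not vanish, and it has winding number $-2m$ along the axis. It has therefore a smooth periodic square root $r$, with $r(0)>0$ and winding number $-m$. The zeros of $F_*$ are the two closed curves $\eta=\pm ir(z)$, and they are non-degenerate in every horizontal slice. The choice of $q$ is justified by the next lemma.

\begin{lemma}\label{lem:sign}
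The function $w_*$ is positive on the curve $\eta=-ir(z)$ and negative on the curve $\eta=ir(z)$.
\end{lemma}
\begin{proof}
Substituting in \eqref{eq:model} and using $r^2=q$, we find
\[
w_*(\pm ir,z)=\mp\tfrac23\Re H,\qquad H=r\,\big(\lambda q-\tfrac{3i}2q'\big).
\]
We have to show that $\Re H>0$. In the variable $u=3\kappa z/2$,
\[
q=e^{-iu/3}\gamma(u),\qquad \gamma(u)=(2\lambda-\kappa)\cos u-i\kappa\sin u,
\]
and
\begin{align*}
\lambda q-\tfrac{3i}2q'&=\lambda(\lambda-3\kappa)e^{-2i\kappa z}+(\lambda-\kappa)(\lambda+\tfrac32\kappa)e^{i\kappa z}\\
&=e^{-iu/3}(A\cos u+iB\sin u),
\end{align*}
where
\[
A=2\lambda^2-\tfrac52\kappa\lambda-\tfrac32\kappa^2,\qquad B=\tfrac72\kappa\lambda-\tfrac32\kappa^2 .
\]
Both $A$ and $B$ are positive, since $\lambda>2\kappa$. With the continuous branch of $\gamma^{1/2}$ which is positive at $u=0$, we have
\[
H=\big(e^{-iu/2}\gamma(u)^{1/2}\big)\,(A\cos u+iB\sin u).
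\]
When $u$ increases by $\pi$, the argument of $\gamma$ decreases by $\pi$. So the two factors of $H$ are both multiplied by $-1$, and $H$ is $\pi$-periodic in $u$. Moreover $H(-u)=\overline{H(u)}$ and $H(0)>0$. It remains to consider $0<u\le\pi/2$. There the argument of the first factor lies in $[-\pi/2,0)$, and that of the second lies in $(0,\pi/2]$. Their sum lies in $(-\pi/2,\pi/2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We show that $X_\delta$ has the required properties when $\delta$ is small.

\medskip\noindent\emph{The field is non-singular.}
Fix $\rho>0$ such that the tube $T=\{|\zeta|\le\rho\}$ is embedded in $\T_b$ and $|F_0-\bar\zeta^2|\le|\zeta|^2/4$ on $T$. Fix $K\geq2$ such that $|F_1|\le K^2/4$ on $T$. Take $\delta$ so small that $2K\delta<\rho$, and let $U=\{|\zeta|\leq K\delta\}$.

On $T\setminus U$ we have
\begin{equation}\label{eq:annulus}
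|F_0+s\delta^2F_1-\bar\zeta^2|\le|\zeta|^2/2\qquad\text{for all } s\in[0,1].
\end{equation}
Outside $T$, the norm of $X_\psi$ is bounded from below, by Proposition \ref{prop:base}(i). So, for $\delta$ small, none of the fields $X_\psi+s\delta^2W$, $s\in[0,1]$, vanishes outside $U$.

In $U$ we use the convergence to the model \eqref{eq:model}, whose horizontal zeros satisfy $|\eta|\le K/2$. For $\delta$ small, the zeros of $F_\delta$ in $U$ form two closed curves, which are graphs over the axis. After rescaling, they are $C^1$-close to the curves $\eta=\pm ir(z)$. By Lemma \ref{lem:sign}, $w_\delta$ is positive on one of them and negative on the other. Hence $X_\delta$ is non-singular.

\medskip\noindent\emph{A columnar field for comparison.}
Let $\chi(\zeta)\in[0,1]$ be a smooth function, equal to $1$ on $U$ and supported in $\{|\zeta|\le2K\delta\}$. By the previous paragraphs, the straight homotopy from $X_\delta$ to
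\[
\tilde X=X_\psi+\chi\delta^2W
\]
has no zero. We compare $\tilde X$ with the columnar field
\[
Y=(F_0+\chi\delta^2,\ \psi).
\]
The two fields coincide near $\partial T$ and outside $T$. Since $K\geq2$, the estimate \eqref{eq:annulus} also holds with $F_1$ replaced by $1$. So the horizontal part of $Y$ has no zero in $T\setminus U$. In $U$, the rescaled limit of $Y$ is $(\eta^2+1,\Re(i\lambda\eta^3/3))$, and its vertical component equals $\pm\lambda/3$ at $\eta=\pm i$. Thus $Y$ is non-singular, and in $T$ it points vertically upward along exactly one vertical circle. As $\eta$ is antiholomorphic in $\zeta$, the horizontal part has index $-1$ there. By \eqref{eq:degree} and Proposition \ref{prop:base}(iii),
\[
\ell(Y)=\big((d+1)-1\big)\tau=d\tau,\qquad h(Y)=0 .
\]

\medskip\noindent\emph{Comparison of the Pontryagin links.}
We add to both $\tilde X$ and $Y$ the same small columnar field, supported outside $T$, so that the upward vertical becomes a regular value. The two Pontryagin links then coincide outside $T$, together with their framings.

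Inside $T$, each link has a single component. It is a graph over the axis, along which the horizontal part has index $-1$. So the two components are isotopic to the axis, with the same orientation, through translations of the horizontal slices. In particular $\ell(\tilde X)=\ell(Y)$.

Each component is framed by the horizontal vector $\nu$ which is sent to $1$ by the differential of the horizontal part of the field. The isotopies do not change the winding number of $\nu\in\C\setminus\{0\}$. For $Y$, the vector $\nu$ is constant. For $\tilde X$, we compute in the model. In the rescaled coordinate $\bar\eta=\zeta/\delta$, the equation for $\nu$ is $2\eta\bar\nu=1$. Hence
\[
\nu=\frac{\eta}{2|\eta|^2}\qquad\text{along the curve }\ \eta=-ir(z),
\]
and $\nu$ has the winding number of $r$, which is $-m$. This persists for $\delta$ small. A counterclockwise turn of $\nu$ as $z$ increases is a right-handed twist. Therefore the class of $\tilde X$ is obtained from that of $Y$ by $-m$ twists:
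\[
\ell(X_\delta)=d\tau,\qquad h(X_\delta)=-m\bmod 2d .
\]
Finally, $\lambda=\sqrt{2n}$ is as large as we wish, by Lemma \ref{lem:arith}.
\end{proof}

\appendix
\section*{Appendices}

\section{Proof of Lemma \ref{lem:arith}: three circles of frequencies on one sphere}\label{app:arith}

Let $e\ge0$ be a multiple of $3m$, and put
\[
t=2m^2+1+e\,(m+3e+3).
\]
Then $t\equiv1\pmod m$, so $m$ and $t$ are coprime and $n$ is odd. Also $t-m\equiv2m^2-m+1\pmod3$, and this is never zero modulo $3$.

The first two coordinates identify the frequencies of $\Sigma$ with $\Z^2$. In this identification,
\[
\det(a_0,a_1)=n,\qquad\det(a_0,b)=m^2-t^2 .
\]
The first equality shows that the group $P$ has order $n$. Let us check that the two determinants are coprime. A common prime factor cannot divide $m$, and $t\equiv\pm m$ modulo this prime. If $t\equiv-m$, then $n\equiv m^2\not\equiv0$. If $t\equiv m$, then $n\equiv3m^2$, so the prime is $3$, and this was excluded above.

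Hence $a_0$, $a_1$ and $b$ generate all the frequencies of $\Sigma$. It follows that the character $e^{ib\cdot p}$ is injective on $P$, which proves (i). If $b$ were parallel to some $a_j$, it would be equal to $\pm a_j$, and this character would be trivial on $P$. As $n>1$, this proves (ii).

For (iii), take
\[
k=(m,\,-t,\,m+t),\qquad k'=(m-1-2e,\ t+2m+e,\ m+1+e-t).
\]
Their coordinate sums are $2m$ and $4m$. So they are frequencies of $\T_b$, with $z$-components $\kappa$ and $2\kappa$. In each of them the first two coordinates differ, so neither is parallel to $\tau$. Clearly $|k|^2=2n$. Expanding the squares, we also find
\[
|k'|^2-2n=-2t+4m^2+2+2e\,(m+3e+3)=0 .
\]
Finally $t\to\infty$ when $e\to\infty$. \qed

\begin{example}
For $m=1$ and $e=0$, we get $t=3$ and $n=13$. The frequencies are $a_0=(1,3,-4)$, $b=(3,1,-4)$, $k=(1,-3,4)$ and $k'=(0,5,-1)$. So the eigenvalue $\sqrt{26}$ of $\T_b$ has non-singular eigenfields with $h=-1$ and any $d\in\{0,\dots,12\}$.
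\end{example}

\section{Proof of Proposition \ref{prop:trivial}: an overtwisted field in the trivial class}\label{app:ot}

Apply Lemma \ref{lem:arith} with $m=1$ and $t\geq6$, and consider
\[
\psi=\psi_0+\varepsilon\sin(b\cdot x),
\]
with $\varepsilon>0$ small. As $n$ is odd, $\sin(b\cdot p)\ne0$ for every $p\in P\setminus\{0\}$. These vertices are in case (a) of Lemma \ref{lem:vertex}, and the origin is in case (b). So $\psi$ has no singular point, and $X_\psi$ is non-singular. It is columnar, hence $h(X_\psi)=0$. As $\psi$ is odd, the indices of $\nabla\psi$ on $\{\psi>0\}$ and on $\{\psi<0\}$ are equal. Their sum is zero, so $\ell(X_\psi)=0$ by \eqref{eq:degree}.

On the universal cover of $\Sigma$, we use the coordinates $s_j=a_j\cdot x/2\pi$, for $j=0,1$. The vertices are the integer points. We have $nb=(2t+1)a_0+(1-t^2)a_1$ and $1-t^2\equiv t+2\pmod n$. So at a vertex,
\[
b\cdot x\equiv\frac{2\pi}n\big((2t+1)s_0+(t+2)s_1\big)\pmod{2\pi}.
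\]
Consider the triangle with vertices $(1,0)$, $(0,1)$ and $(1,1)$. The function $\psi_0$ is negative inside it, and positive inside the three adjacent triangles. Since $3t+3<n/2$, the function $\sin(b\cdot x)$ is positive at its three vertices.

Join these vertices by arcs running through the adjacent triangles. This gives a closed curve around the triangle, on which $\psi>0$ when $\varepsilon$ is small. On the other hand, $\psi<0$ at the center of the triangle. Therefore the nodal set of $\psi$ has a contractible component.

The vector field $\partial_z$ preserves the contact structure $X_\psi^\perp$, and it belongs to the contact plane exactly where $\psi=0$. Since $\tau$ is primitive, there is an embedded torus in $\T_b$ which is transverse to $\partial_z$ and projects diffeomorphically onto $\Sigma$. By Giroux's criterion, $X_\psi^\perp$ is overtwisted. \qed

\end{document}
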